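\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ud}{\underline{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Low-degree approximation of random singularities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the locus where the jet of a Kostlan polynomial map of degree $d$ satisfies a given semialgebraic condition. Breiding, Keneshlou and Lerario showed that, with high probability, its isotopy type survives truncation of the map to spherical harmonics of degree $O(\sqrt{d\log d})$. For truncation at a fixed fraction of $d$, failure is exponentially unlikely.

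We give a short proof of this theorem which does not study the discriminant in degree $d$. Taylor expansion reduces the question to a discriminant in bounded degree, of which we only need to know that it is semialgebraic and has measure zero. The proof requires neither orthogonal invariance of the condition nor a lower bound on the individual degrees.
\end{abstract}

\maketitle

\section{Introduction}

Which shapes can a real algebraic set of degree $d$ take? This question, part of Hilbert's 16th problem, is out of reach for large $d$, but one can ask which shapes are likely. Gayet and Welschinger \cite{GW} proved that maximal curves are exponentially rare. Diatta and Lerario \cite{DL} found a general explanation: the zero set of a Kostlan polynomial of degree $d$ is usually isotopic to that of a polynomial of degree about $\sqrt{d\log d}$. Ancona \cite{An1,An2} obtained related approximation theorems in other real algebraic varieties. Breiding, Keneshlou and Lerario \cite{BKL} extended the theorem of \cite{DL} to loci cut out by equations and inequalities on the derivatives of a polynomial map $p$ on the sphere $S^n$. Their examples are
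\begin{enumerate}
\item zero sets of maps $S^n\to\R^m$;
\item critical points of functions $S^n\to\R$;
\item nondegenerate minima of functions $S^n\to\R$;
\item Whitney cusps of maps $S^2\to\R^2$.
\end{enumerate}

To our knowledge the proof in \cite{BKL} is the only earlier one in this generality. It works with the discriminant in the space of all maps of degree $d$, and has four parts. The degree of this discriminant is bounded by complexification and elimination. Its neighborhood is measured with a tube estimate that is uniform in degree and dimension \cite[Theorem 21.1]{BC}. The Bombieri--Weyl distance to it is compared with a $C^{r+1}$ distance. Finally, the high harmonics of $p$ are bounded in a Sobolev norm, using an estimate from \cite{DL} which rests on an exact formula for their variances.

The proof below removes the first three parts and replaces the fourth by a tail bound for coin tossing. If a map close to $p$ is degenerate at $x$, then at every point $y$ near $x$ the Taylor polynomial of $p$ of order $k$ is almost degenerate. For fixed $k$, the degenerate polynomials form a semialgebraic null set which \emph{does not depend on $d$}, and its $\varepsilon$-neighborhood locally has volume $O(\varepsilon)$. If $k$ is large, far fewer than $1/\varepsilon$ points $y$ need to be tested, and a union bound finishes the argument.

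Several ideas are borrowed. The plan of moving linearly from $p$ to its truncation and applying Thom's isotopy lemma is that of \cite{DL,BKL}, and distances to discriminants are measured through jets in \cite{BKL,LS}. Replacing a map by Taylor polynomials of fixed order on small balls is Yomdin's method for the quantitative Sard theorem \cite{Yo}. For zero sets of Gaussian fields, stability estimates like our Theorem~\ref{thm:stab} come from the quantitative Bulinskaya lemma of Nazarov and Sodin \cite[Lemma 7]{NS}; see \cite[Lemma 2.4]{BMM}. The approximation of $t^d$ through its Chebyshev expansion is due to Newman and Rivlin \cite{NR}, and we use it as Carne \cite{Ca} did for Markov chains. Our contribution is to combine these ideas so that no quantitative algebraic geometry is needed.

\subsection{The Kostlan distribution}
Fix $n,m\ge1$. Let $\cS_{n,s}$ be the space of restrictions to $S^n$ of real forms of degree $s$ in $x_0,\dots,x_n$. For positive integers $\ud=(d_1,\dots,d_m)$ put $d=\max d_i$ and $\cS_{n,\ud}=\prod_i\cS_{n,d_i}$. The \emph{Kostlan map} $p=(p_1,\dots,p_m)\in\cS_{n,\ud}$ is the restriction of
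\begin{equation}\label{eq:kostlan}
P_i(x)=\sum_{|\alpha|=d_i}\xi_{i,\alpha}\sqrt{\frac{d_i!}{\alpha_0!\cdots\alpha_n!}}\;x^\alpha,\qquad i=1,\dots,m,
\end{equation}
with independent standard Gaussian coefficients $\xi_{i,\alpha}$. The multinomial theorem gives
\begin{equation}\label{eq:cov}
\EE\,p_i(x)p_i(y)=\langle x,y\rangle^{d_i},
\end{equation}
so the law of $p$ is invariant under rotations of the sphere.

\subsection{Singularities}
Let $J^r(S^n,\R^m)$ be the vector bundle over $S^n$ of $r$-jets of maps to $\R^m$, and let $j^rf$ be the section defined by a smooth map $f$.

\begin{definition}
A \emph{singularity type} is a semialgebraic set $W\subseteq J^r(S^n,\R^m)$. The \emph{type-$W$ singular locus} of $f$ is $Z_W(f)=\{x\in S^n: j^rf(x)\in W\}$.
\end{definition}

In \cite{BKL} the set $W$ must also be orthogonally invariant. We do not need this.

\begin{definition}
Two sets $Z_0,Z_1\subseteq S^n$ are \emph{ambient isotopic} if $\varphi_1(Z_0)=Z_1$ for some continuous family $(\varphi_t)_{t\in[0,1]}$ of homeomorphisms of $S^n$ starting at the identity. The isotopy is \emph{smooth} if it is a smooth family of diffeomorphisms.
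\end{definition}

Here one word of \cite{BKL} has to be corrected. The definition there asks for diffeomorphisms, whereas the theorem of Thom invoked in the proof supplies homeomorphisms when $W$ is singular. With diffeomorphisms the approximation theorem is false for some $W$, as Example~\ref{ex:cross} shows. We prove it with homeomorphisms for every $W$, and with diffeomorphisms in a class of cases containing (1)--(4).

\subsection{Organization of the article}
The results are stated in Section~\ref{sec:results}. Section~\ref{sec:jets} introduces the discriminant in bounded degree, and Section~\ref{sec:norms} bounds the high harmonics. The two theorems are proved in Sections~\ref{sec:stab} and~\ref{sec:approx}. Section~\ref{sec:examples}, which is not part of the proof, gives two examples limiting possible improvements. Numbered references to \cite{BKL,DL} are to the arXiv versions.

\section{Main Results}\label{sec:results}

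\subsection{Main Result 1: Low-Degree Approximation}
Give $S^n$ its uniform probability measure. Let $V_{n,\ell}$ be the space of spherical harmonics of degree $\ell$, that is, the eigenspace of $-\Delta_{S^n}$ with eigenvalue $\ell(\ell+n-1)$. These spaces are mutually orthogonal in $L^2(S^n)$, and
\begin{equation}\label{eq:harm}
\cS_{n,s}=V_{n,s}\oplus V_{n,s-2}\oplus\cdots .
\end{equation}
For real $L\ge0$, let $p|_L\in\cS_{n,\ud}$ be obtained by deleting from each $p_i$ its components of degree $\ell>L$. The entries of $p|_L$ are restrictions of forms of degree at most $L$. Let $A_L$ be the event that $Z_W(p)$ and $Z_W(p|_L)$ are ambient isotopic.

\begin{theorem}[Low-degree approximation]\label{thm:main}
Let $W\subseteq J^r(S^n,\R^m)$ be a singularity type and let $0<c<\frac14$. There is a constant $C=C(W,c)$ such that for all degrees $\ud$ and all $L\ge0$,
\begin{equation}\label{eq:main}
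\PP(A_L)\ge 1-Cd^{C}e^{-cL^2/d}.
\end{equation}
In particular:
\begin{enumerate}
\item[1.] There is $b_0>0$ such that, for each $b\ge b_0$ and $L=b\sqrt{d\log d}$, one has $\PP(A_L)\ge1-a_1d^{-a_2}$ with constants $a_1,a_2>0$.
\item[2.] For each $\frac12<b<1$ and $L=d^b$, one has $\PP(A_L)\ge1-a_1e^{-d^{a_2}}$ with constants $a_1>0$ and $0<a_2<1$.
\item[3.] For each $0<b<1$ and $L=bd$, one has $\PP(A_L)\ge1-a_1e^{-a_2d}$ with constants $a_1,a_2>0$.
\end{enumerate}
The rate can also be prescribed:
\begin{enumerate}
\item[4.] Given $a>0$, there is $b>0$ such that $L=b\sqrt{d\log d}$ gives $\PP(A_L)\ge1-d^{-a}$ for large $d$.
\item[5.] Given $0<a<1$, there is $0<b<1$ such that $L=d^b$ gives $\PP(A_L)\ge1-e^{-d^a}$ for large $d$.
\item[6.] Given $a>0$, there is $b>0$ such that $L=bd$ gives $\PP(A_L)\ge1-e^{-ad}$ for large $d$.
\end{enumerate}
If $W$ is a closed smooth submanifold and all $d_i\ge r$, the same holds with smooth isotopies.
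\end{theorem}

Parts 1--6 are the six assertions of \cite[Theorem 4]{BKL}. The last sentence applies to examples (1) and (2). In examples (3) and (4) the loci are discrete and semialgebraic, hence finite. Finite subsets of $S^n$ of equal cardinality are smoothly isotopic, so the isotopy can be taken smooth there too. The threshold $\frac14$ cannot be raised (Example~\ref{ex:sharp}).

\subsection{Main Result 2: Stable Neighborhoods}
Using the covariant derivative of the round sphere, define the rotation invariant norms
\[
|j^sf(x)|=\sum_{j=0}^s|\nabla^jf(x)|,\qquad \|f\|_{C^s}=\max_{x\in S^n}|j^sf(x)|.
\]
The next theorem says that small perturbations of $p$ are unlikely to change its singular locus. The degrees do not appear in the bound.

\begin{theorem}[Stability]\label{thm:stab}
Let $W\subseteq J^r(S^n,\R^m)$ be a singularity type and let $k>r+n$ be an integer. There is $C=C(W,k)$ such that, for all $\ud$, all $R\ge1$ and all $0<\varepsilon\le1$, the following holds outside an event of probability at most
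\[
CR^C\varepsilon^{1-\frac{n}{k-r}}.
\]
If $\|p\|_{C^{k+1}}\le R$, then $Z_W(f)$ is ambient isotopic to $Z_W(p)$ for every $f\in\cS_{n,\ud}$ with $\|f-p\|_{C^{r+1}}\le\varepsilon R$. The isotopy can be taken smooth if $W$ is a closed smooth submanifold and all $d_i\ge r$.
\end{theorem}

\section{Jet Spaces and Discriminants}\label{sec:jets}

Fix $W$ and $k>r+n$. From now on $C$ denotes a positive constant which may change from line to line and depends only on $n,m,r,W$ and $k$.

\subsection{Jet spaces}
Near $e_0=(1,0,\dots,0)$ we use the chart $x(z)=(1,z)/\sqrt{1+|z|^2}$, $z\in\R^n$. If $f$ is the restriction of a form $F$ of degree $s$, then
\begin{equation}\label{eq:chart}
f(x(z))=(1+|z|^2)^{-s/2}F(1,z).
\end{equation}
Here $F(1,z)$ is an arbitrary polynomial of degree at most $s$, and the first factor does not vanish. So every $s$-jet of a function at $e_0$ is the jet of exactly one element of $\cS_{n,s}$. By rotation, the same is true at every point. In particular $J^r(S^n,\R^m)$ is semialgebraically diffeomorphic to $S^n\times(\cS_{n,r})^m$.

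Put
\[
k_i=\min(d_i,k),\qquad U=\prod_{i=1}^m\cS_{n,k_i},\qquad N=\dim U,
\]
and equip $U$ with the $L^2$ norm $|\cdot|$ and the associated Lebesgue measure. As $\ud$ varies, \emph{only finitely many spaces $U$ occur}. Constants depending on $U$ may therefore be absorbed into $C$.

For $f\in\cS_{n,\ud}$ and $y\in S^n$ there is a unique $T_yf\in U$ with
\[
j^k(T_yf)(y)=j^kf(y).
\]
Indeed, if $d_i\ge k$ its $i$-th entry is given by the case $s=k$ above, and if $d_i<k$ that entry is $f_i$ itself. We think of $T_yf$ as the Taylor polynomial of $f$ at $y$.

A linear map has a linear right inverse on its image. Hence for $s\le k$, $u\in U$ and $x\in S^n$,
\begin{equation}\label{eq:lift}
\text{there is $v\in U$ with}\quad j^sv(x)=j^su(x)\quad\text{and}\quad |v|\le C\,|j^su(x)|.
\end{equation}
By rotation, $C$ does not depend on $x$. The case $s=k$ gives
\begin{equation}\label{eq:Tbound}
|T_yf|\le C\|f\|_{C^k}.
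\end{equation}

\begin{lemma}\label{lem:density}
For every $y\in S^n$, the random vector $T_yp\in U$ has a density bounded by $C$.
\end{lemma}

\begin{proof}
Rotations preserve the law of $p$ and act isometrically on $U$, so we may assume $y=e_0$. Let $Q_i$ be the form of degree $k_i$ whose restriction is the $i$-th entry of $T_{e_0}p$. By \eqref{eq:chart},
\[
Q_i(1,z)\equiv(1+|z|^2)^{(k_i-d_i)/2}P_i(1,z)\qquad\text{modulo terms of degree }>k_i.
\]
By \eqref{eq:kostlan}, the coefficients of the $P_i(1,z)$ in degrees at most $k_i$ are independent Gaussians of variance at least $1$. Their joint density is thus at most $1$. Multiplication by a power series with constant term $1$ acts on these coefficients by a triangular matrix with unit diagonal, and so preserves volume. The coefficients of the $Q_i$, which are linear coordinates on $U$, therefore also have joint density at most~$1$.
\end{proof}

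\subsection{The $W$-discriminant}
Besides the Tarski--Seidenberg theorem, we use three classical results, all purely qualitative.
\begin{itemize}
\item[(W)] \emph{Whitney stratifications} \cite[Theorem 9.7.11]{BCR}. A semialgebraic set has a finite Whitney stratification by smooth semialgebraic manifolds in which a prescribed semialgebraic subset is a union of strata.
\item[(S)] \emph{Sard's theorem in parametric form} \cite[Chapter 2, \S3]{GP}. Let $F:S^n\times\R^N\to E$ be a smooth submersion and $S\subseteq E$ a submanifold. Then $F(\cdot,u)$ is transversal to $S$ for almost every $u$.
\item[(T)] \emph{Thom's isotopy lemma} \cite[Th\'eor\`eme 2.D.2]{Th}; see also \cite[Proposition 11.1]{Ma}. Let $E$ be a manifold with a finite Whitney stratification. Let $F_t:S^n\to E$, $t\in[0,1]$, be a smooth family of maps, each transversal to every stratum. Then $F_0^{-1}(Y)$ and $F_1^{-1}(Y)$ are ambient isotopic for every union of strata $Y$. If $Y$ is a closed smooth submanifold of $E$, the isotopy can be taken smooth.
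\end{itemize}

The map $S^n\times U\to J^r(S^n,\R^m)$, $(x,u)\mapsto j^ru(x)$, is a morphism of vector bundles. It has constant rank, since rotations preserve $U$ and act transitively on $S^n$. Its image $E$ is therefore a smooth semialgebraic subbundle, and $S^n\times U\to E$ is a submersion. If all $d_i\ge r$, then $E$ is the whole jet space; we introduce it only to allow small degrees. For $f\in\cS_{n,\ud}$ we have $j^rf(x)=j^r(T_xf)(x)\in E$.

For each of the finitely many $U$, use (W) to fix a stratification of $E$ in which $W\cap E$ is a union of strata.

\begin{definition}
A map $f$ in $\cS_{n,\ud}$ or in $U$ is \emph{degenerate at $x$} if $j^rf:S^n\to E$ is not transversal at $x$ to the stratum containing $j^rf(x)$. The \emph{$W$-discriminant in bounded degree} is
\[
\Sigma=\{u\in U: u\text{ is degenerate at some point of }S^n\}.
\]
\end{definition}

Degeneracy at $x$ depends only on $j^{r+1}f(x)$, because this jet determines the value and the differential of $j^rf$ at $x$. The set $\Sigma$ is semialgebraic by Tarski--Seidenberg, and has measure zero by (S).

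\subsection{Neighborhoods of the $W$-discriminant}
The following lemma uses only these two properties of $\Sigma$. It is a weak form of known tube estimates \cite{Wo}. Identify $U$ with $\R^N$ by an orthonormal basis $w_1,\dots,w_N$.

\begin{lemma}\label{lem:tube}
For all $R,\eta>0$ we have $\vol\{u\in[-R,R]^N:\dist(u,\Sigma)<\eta\}\le CR^{N-1}\eta$.
\end{lemma}

\begin{proof}
Thicken $\Sigma$ in one direction at a time: let $\Sigma_0=\Sigma$ and $\Sigma_j=\Sigma_{j-1}+[-\eta,\eta]w_j$. The set to be measured lies in $\Sigma_N$.

By Tarski--Seidenberg, the condition $u+tw_j\in\Sigma_{j-1}$ is determined by the signs of finitely many fixed polynomials in $(t,u,\eta)$. Hence each line parallel to $w_j$ meets $\Sigma_{j-1}$ in at most $C$ points and intervals, and so meets $\Sigma_j\setminus\Sigma_{j-1}$ in a set of length at most $2C\eta$. By Fubini's theorem, the part of $\Sigma_j\setminus\Sigma_{j-1}$ inside the cube has volume at most $2C\eta(2R)^{N-1}$. Sum over $j$ and use $\vol\Sigma_0=0$.
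\end{proof}

\section{Norms and polynomials}\label{sec:norms}

We now show that $p$ is not too large and that its high harmonics are small.

\begin{proposition}\label{prop:tail}
There is $C\ge1$ such that, with $R=Cd^C$ and with probability at least $1-Cd^ne^{-d}$,
\[
\|p\|_{C^{k+1}}\le R\qquad\text{and}\qquad \big\|p-p|_L\big\|_{C^{k+1}}\le Re^{-L^2/(4d)}\quad\text{for all }L\ge0.
\]
\end{proposition}

\begin{proof}
Expand each $p_i$ in an $L^2$-orthonormal basis of $\cS_{n,d_i}$ made of spherical harmonics. There are at most $Cd^n$ coefficients in total. Let $\gamma$ be the coefficient of $p_i$ along a basis element $\phi\in V_{n,\ell}$. It is a centered Gaussian variable.

Let $X$ be a sum of $d_i$ independent uniform signs. Its characteristic function is $\EE\cos(X\theta)=\cos^{d_i}\theta$. Writing $\theta_{xy}$ for the angle between $x$ and $y$, we get from \eqref{eq:cov}
\[
\EE\gamma^2=\iint\langle x,y\rangle^{d_i}\phi(x)\phi(y)\,dx\,dy
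=\EE\iint\cos(X\theta_{xy})\,\phi(x)\phi(y)\,dx\,dy .
\]
The last double integral is at most $\|\phi\|_{L^1}^2\le1$. It vanishes if $|X|<\ell$: the function $\cos(X\theta_{xy})$ is a polynomial of degree $|X|$ in $\langle x,y\rangle$, and by \eqref{eq:harm} $\phi$ is orthogonal to all polynomials of degree less than $\ell$. Hoeffding's inequality now gives
\[
\EE\gamma^2\le\PP(|X|\ge\ell)\le2e^{-\ell^2/(2d)}.
\]
By the Gaussian tail bound, $|\gamma|\le2\sqrt d\,e^{-\ell^2/(4d)}$ except with probability at most $2e^{-d}$. With probability at least $1-Cd^ne^{-d}$, this holds for all the coefficients at once.

Finally, fix an integer $q$ with $2q>k+1+n/2$. The Sobolev embedding theorem gives
\[
\|\phi\|_{C^{k+1}}\le C\|(1-\Delta_{S^n})^q\phi\|_{L^2}=C\big(1+\ell(\ell+n-1)\big)^q\le Cd^{2q}.
\]
Summing $|\gamma|\,\|\phi\|_{C^{k+1}}$ over all basis elements gives the first inequality. Summing over those with $\ell>L$ gives the second.
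\end{proof}

\section{Proof of the stability theorem}\label{sec:stab}

The next lemma is deterministic. It transfers degeneracy from degree $d$ to bounded degree.

\begin{lemma}\label{lem:transfer}
Let $p,f\in\cS_{n,\ud}$. Suppose that $f$ is degenerate at $x$, and that $y\in S^n$ is within geodesic distance $\delta\le1$ of $x$. Then
\[
\dist(T_yp,\Sigma)\le C\big(\|f-p\|_{C^{r+1}}+\delta^{k-r}\|p\|_{C^{k+1}}\big).
\]
\end{lemma}

\begin{proof}
Denote the quantity in parentheses by $\eta$. The map $p-T_yp$ has zero $k$-jet at $y$. Its $C^{k+1}$ norm is at most $C\|p\|_{C^{k+1}}$, by \eqref{eq:Tbound} and the equivalence of norms on $U$. By Taylor's theorem, its $(r+1)$-jet at $x$ has norm at most $C\delta^{k-r}\|p\|_{C^{k+1}}$. Therefore
\[
|j^{r+1}(f-T_yp)(x)|\le C\eta.
\]
Since $k\ge r+1$, this is also the $(r+1)$-jet at $x$ of $T_xf-T_yp\in U$. By \eqref{eq:lift} it is the jet of some $v\in U$ with $|v|\le C\eta$. Now $T_yp+v$ has the same $(r+1)$-jet at $x$ as $f$. So it is degenerate at $x$ and belongs to $\Sigma$.
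\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Put $\delta=\varepsilon^{1/(k-r)}$. Choose a set $\mathcal N\subset S^n$ of at most $C\delta^{-n}$ points such that every point of $S^n$ is within distance $\delta$ of $\mathcal N$.

Suppose that $\|p\|_{C^{k+1}}\le R$ and that the ball
\[
B=\{f\in\cS_{n,\ud}:\|f-p\|_{C^{r+1}}\le\varepsilon R\}
\]
contains a map which is degenerate somewhere. By \eqref{eq:Tbound} and Lemma~\ref{lem:transfer}, some $y\in\mathcal N$ satisfies
\begin{equation}\label{eq:bad}
|T_yp|\le CR\qquad\text{and}\qquad\dist(T_yp,\Sigma)<C\varepsilon R.
\end{equation}
For fixed $y$, Lemmas~\ref{lem:density} and~\ref{lem:tube} show that \eqref{eq:bad} has probability at most $CR^N\varepsilon$. The event that \eqref{eq:bad} holds for some $y\in\mathcal N$ thus has probability at most
\[
C\delta^{-n}R^N\varepsilon=CR^N\varepsilon^{1-\frac n{k-r}}.
\]

Outside this event, $\|p\|_{C^{k+1}}\le R$ implies that no map in $B$ is degenerate anywhere. As $B$ is convex, for $f\in B$ we can apply (T) to $F_t=j^r\big((1-t)p+tf\big)$ and $Y=W\cap E$. This gives the isotopy. If $W$ is a closed smooth submanifold and all $d_i\ge r$, then $Y=W$ and (T) gives a smooth one.
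\end{proof}

\begin{remark}
We have not used the deterministic stability theorem \cite[Theorem 7]{BKL}, but it too follows quickly from \eqref{eq:chart}. Assume that all $d_i\ge r+1$. Let $\|\cdot\|_{\mathrm{BW}}$ be the Bombieri--Weyl norm, for which the weighted monomials in \eqref{eq:kostlan} are orthonormal. Given any $C^{r+1}$ map $f$, let $G_i$ be the form of degree $d_i$ such that $G_i(1,z)$ is the Taylor polynomial of order $r+1$ of $(1+|z|^2)^{d_i/2}(f_i-p_i)(x(z))$. On the sphere, $P+G$ and $f$ then have the same $(r+1)$-jet at $e_0$.

The coefficient of $z^\beta$ in $G_i(1,z)$ is $O(d_i^{|\beta|/2}\|f-p\|_{C^{r+1}})$, and the corresponding monomial of degree $d_i$ has norm $O(d_i^{-|\beta|/2})$. Hence $\|G\|_{\mathrm{BW}}\le C\|f-p\|_{C^{r+1}}$. By rotation invariance of the norms, $e_0$ may be replaced by any point. So if $j^rf$ is not transversal to the strata of $W$, then $P$ is within Bombieri--Weyl distance $C\|f-p\|_{C^{r+1}}$ of a non-transversal polynomial map. Applying this to the points of a segment starting at $p$ gives the cited theorem.
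\end{remark}

\section{Low degree approximation}\label{sec:approx}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $L\ge d$, then $p|_L=p$ and there is nothing to prove. Let $L<d$, and choose $k>r+n$ with $1-\frac n{k-r}\ge4c$. Apply Theorem~\ref{thm:stab} with $R=Cd^C$ from Proposition~\ref{prop:tail} and with $\varepsilon=e^{-L^2/(4d)}$. Outside the exceptional events of these two results we may take $f=p|_L$. Therefore
\[
1-\PP(A_L)\le Cd^ne^{-d}+CR^C\varepsilon^{4c}\le Cd^Ce^{-cL^2/d}.
\]
This proves \eqref{eq:main}, together with its smooth version.

For the six consequences take $c=\frac18$ and fix the constant $C$ in \eqref{eq:main}.

\emph{Parts 1 and 4.} For $L=b\sqrt{d\log d}$ the error term is $Cd^{C-b^2/8}$. This gives part 1 with $b_0=\sqrt{8(C+1)}$, and part 4 with any $b>\sqrt{8(C+a)}$.

\emph{Parts 2 and 5.} For $L=d^b$ the error term is $Cd^Ce^{-d^{2b-1}/8}$, which is $o(e^{-d^a})$ whenever $0<a<2b-1$. This gives part 2, and part 5 with any $b\in(\frac{1+a}2,1)$.

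\emph{Parts 3 and 6.} For $L=bd$ the error term is $Cd^Ce^{-b^2d/8}$, which is $o(e^{-ad})$ whenever $0<a<b^2/8$. This gives part 3. It also gives part 6 with some $b<1$ if $a<\frac18$. For arbitrary $a$, part 6 holds with $b=1$.
\end{proof}

\begin{remark}
For large $a$ no $b<1$ works in part 6; see Example~\ref{ex:sharp}. In \cite{BKL} this part is printed with an auxiliary event $E_L$ in place of $A_L$. That event asks that $\|p-p|_L\|_{C^{r+1}}$ be smaller than a fixed multiple of the distance from $P$ to the non-transversal polynomial maps. Under the assumption $d_i\ge r+1$ of \cite[Theorem 7]{BKL}, these maps form a semialgebraic null set. Its closure is then null as well, so for $b=1$ the event $E_L$ also has probability one.
\end{remark}

\section{Limits of the approximation}\label{sec:examples}

Both examples below have $r=0$ and an orthogonally invariant $W$, so they belong to the setting of \cite{BKL}. We use the fact that the harmonic components of a Kostlan polynomial are independent. This holds because, by the Funk--Hecke formula, the kernel \eqref{eq:cov} acts as a scalar on each $V_{n,\ell}$.

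\begin{example}[The constant $\frac14$]\label{ex:sharp}
Let $n=1$, let $\ud=(d,1)$ with $d$ even, and let $1\le L<d$. Take
\[
W=S^1\times\{w\in\R^2: w_1>0,\ w_2=0\}.
\]
Condition on $p_2=p_2|_L$ and call its zeros $\pm x$. Then $Z_W(p)$ equals $\{\pm x\}$ if $p_1(x)>0$ and is empty otherwise. The same holds for $p|_L$. So, up to a null event, $A_L$ fails exactly when $p_1(x)$ and $p_1|_L(x)$ have opposite signs.

Let $X$ be a sum of $d$ independent uniform signs, and put $\sigma^2=\PP(|X|>L)$. The covariance of $p_1$ is $\cos^d\theta=\EE\cos(X\theta)$. Hence $p_1|_L(x)$ and $p_1(x)-p_1|_L(x)$ are independent centered Gaussians of variances $1-\sigma^2$ and $\sigma^2$, and
\[
1-\PP(A_L)=\frac{\arcsin\sigma}{\pi}\ge\frac\sigma\pi.
\]
For $L=d^{2/3}$, Stirling's formula gives $\sigma=e^{-(1+o(1))L^2/(4d)}$. Thus \eqref{eq:main} fails for every $c>\frac14$. Moreover $\sigma\ge2^{-d/2}$ whenever $L<d$, so part 6 fails for every $b<1$ once $a>\frac12\log2$.

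In particular, the constant $\frac13$ printed in the exponent of the intermediate estimate \cite[Theorem 21]{BKL} is too large. It comes from a factor $2$ lost in a change of variables in the proof of \cite[Proposition 2]{DL}. Parts 1--6 do not depend on its value.
\end{example}

\begin{example}[Diffeomorphisms are not always available]\label{ex:cross}
We adapt Whitney's cross-ratio example \cite{Wh}. Let $n=2$, $\ud=(1,1,d)$ and $1\le L<d$. Take
\[
W=S^2\times\big\{w\in\R^3: w_1w_2(w_1-w_2)\big(w_1+(1+w_3^2)w_2\big)=0\big\}.
\]
Almost surely the linear forms $p_1,p_2$ have just two common zeros $\pm x$ on $S^2$. Let $g$ be either $p_3$ or $p_3|_L$. The locus of $(p_1,p_2,g)$ consists of three great circles and the curve $p_1+(1+g^2)p_2=0$. This curve is almost surely smooth, by (S) with $p_1$ as the parameter. Any two of the four curves meet only at $\pm x$, so these are the only singular points of the locus. At each of them the four tangent lines are
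\[
dp_1=0,\qquad dp_2=0,\qquad dp_1=dp_2,\qquad dp_1=-(1+g(x)^2)\,dp_2,
\]
and in a suitable order their cross-ratio is $-(1+g(x)^2)$.

A $C^1$ diffeomorphism of $S^2$ carrying $Z_W(p)$ to $Z_W(p|_L)$ must send $x$ to $\pm x$ and preserve this cross-ratio, up to reordering the lines. Given $p_1$, $p_2$ and $p_3|_L$, this leaves finitely many possible values for $p_3(x)$. But the conditional law of $p_3(x)$ is Gaussian with positive variance, because $L<d$. Hence, almost surely, no such diffeomorphism exists.
\end{example}

\end{document}
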